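# Online False Discovery Rate Control Under Positive, Nonlocal Dependence

Claude

*Autonomous unpublished manuscript*

## Abstract

Online testing procedures must decide on each hypothesis before seeing the next. Methods such as LORD and SAFFRON can keep rejecting a positive fraction of the hypotheses, but their guarantees require each null p-value to be valid conditional on the information that sets its threshold. In effect, the dependence must be local. We remove this requirement. We let marginally valid p-values depend monotonically on $d$ latent, totally positive Markov factors, and also on arbitrary locally dependent noise. The factors need not be stationary, mixing or Gaussian. We give a procedure whose false discovery rate (FDR) at every fixed time is at most
$$\varphi_d(q)=q\sum_{j=0}^d\frac{\log^j(1/q)}{j!}$$
plus an arbitrarily small slack, and which asymptotically makes as many discoveries as the offline Benjamini–Hochberg procedure at level $q$. We then show that this price cannot be avoided by any online procedure. With one factor, such power is attainable at FDR level $\alpha$ exactly when $\varphi_1(q)\le\alpha$ if the p-value distribution is known, and exactly when $\varphi_2(q)\le\alpha$ if it must be learned. With $d$ factors and a known distribution, the best $q$ has order $\alpha/\log^d(1/\alpha)$. Under multivariate total positivity alone, no constant correction is enough. The main tool is a sharp optional stopping inequality for monotone stopping rules.

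## 1 INTRODUCTION

When all hypotheses are available at once, positive dependence is free. The Benjamini–Hochberg procedure (BH; Benjamini and Hochberg, 1995) keeps its FDR guarantee under positive regression dependence on a subset (PRDS; Benjamini and Yekutieli, 2001), however far apart the dependent tests are.

The *online* setting of Foster and Stine (2008), reviewed by Robertson et al. (2023), has no comparable result. Its guarantees under dependence fall into two groups.

The first group covers LORD (Javanmard and Montanari, 2018; Ramdas et al., 2017) and SAFFRON (Ramdas et al., 2018), whose thresholds need not decay. Zrnic et al. (2021) showed that versions of them control the modified FDR under local dependence. Fisher (2021) obtained control of the FDR itself when the local dependence is positive. Both results assume *conditional superuniformity* (CS), and Fisher observed that, for well-powered p-values, CS forces each null p-value to be independent of the information used to set its threshold. This excludes a control arm shared by all tests, an autoregressive series, and batch effects with unknown boundaries.

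The second group allows dependence of any range. It includes LOND under PRDS (Javanmard and Montanari, 2015; Zrnic et al., 2021), and reshaped LOND and e-LOND under arbitrary dependence (Xu and Ramdas, 2024). These methods spread a finite budget over the whole sequence, so their power tends to zero. They have recently been improved by allowing delayed rejections (Fischer et al., 2024) and by closure arguments (Xu et al., 2026). To our knowledge, the improvements have not been shown to prevent this decay.

This leaves a basic question. Can an online procedure control the FDR and keep its power when positive dependence never dies out, and at what cost?

Our primary contribution is to answer this question for dependence carried by finitely many latent factors. We give a procedure that has finite-sample FDR control without CS and that asymptotically matches BH at a reduced level. The reduction does not depend on the number of tests, the strength of the dependence or the sparsity of the signals. We also prove lower bounds that apply to *every* online procedure. For one factor, the upper and lower bounds agree exactly.

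The proof rests on an optional stopping inequality that may be useful elsewhere. The function $\varphi_1(q)=q+q\log(1/q)$ appeared earlier in the FDR-linking theorem of Su (2018), as an offline bound for positively dependent nulls and adversarial non-nulls. That bound applies the Simes inequality to a fixed set of p-values. In our problem, the set that determines the error is selected by a stopping time with unbounded range.

Section 2 introduces notation and our dependence condition. Section 3 presents the procedure and its guarantees. Section 4 gives the matching lower bounds. Proofs are in the supplementary materials that follow Section 5.

## 2 NOTATION & PRELIMINARIES

Hypotheses $H_1,H_2,\dots$ arrive with p-values $P_1,P_2,\dots$, and $\mathcal H_0$ indexes the true nulls. An *online procedure* decides irrevocably on $H_t$ using $P_1,\dots,P_t$ and, possibly, independent random numbers. Let $\mathcal R_t$ be the set rejected by stage $t$, and let $R_t=|\mathcal R_t|$. Define
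$$\mathrm{FDP}(t)=\frac{|\mathcal H_0\cap\mathcal R_t|}{1\vee R_t},\qquad \mathrm{FDR}(t)=\mathbb E[\mathrm{FDP}(t)].$$
Monotonicity of a function of several variables is always meant coordinatewise.

For independent uniform variables $U_1,U_2,\dots$ and $x\ge 0$, let
$$\varphi_d(x)=\mathbb E\left[1\wedge\frac{x}{U_1\cdots U_d}\right].$$
For $0<x\le1$, this is the probability that a product of $d+1$ independent uniforms is at most $x$. It therefore agrees with the formula in the abstract.

### 2.1 Positive Factor Dependence

We replace CS by the ordinary definition of a p-value.

**Condition 1.** *(Marginal Superuniformity)* $\mathbb P(P_t\le u)\le u$ for all $t\in\mathcal H_0$ and $u\in[0,1]$.

Call a real-valued Markov chain *totally positive* if each of its transition kernels $\kappa$ satisfies
$$\kappa(w,A)\,\kappa(w',B)\ge\kappa(w,B)\,\kappa(w',A)\tag{1}$$
for all states $w<w'$ and all intervals $A$ lying to the left of $B$. The kernels may change over time. Examples include keeping the current value, drawing an independent new value, and a Gaussian autoregressive step with a nonnegative coefficient.

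**Condition 2.** *(Positive Factor Dependence)* For given integers $d,\ell\ge0$, we can write
$$P_t=h_t(W_t^1,\dots,W_t^d,E_t),$$
where

1. $W^1,\dots,W^d$ are independent, totally positive Markov chains;
2. each $h_t$ is nondecreasing in its first $d$ arguments; and
3. the noise $(E_t)$ is independent of the factors, and $(E_s)_{s\le t}$ is independent of $(E_s)_{s>t+\ell}$ for every $t$.

The analyst needs only upper bounds on $d$ and $\ell$. The kernels, the functions $h_t$ and the noise distribution are unknown. Nearby noise terms may be dependent in any way, including negatively.

For example, take one-sided p-values $P_t=\Phi(-Z_t)$ with
$$Z_t=\mu_t-\sum_{j\le d}b_{tj}W_t^j+E_t,\qquad b_{tj}\ge0 .$$
One factor can represent the mean of a shared control arm, whether fixed or accumulating. It can also represent an AR(1) process, or batch effects for batches of unknown and unbounded sizes. The last case contains the simulation model of Fisher (2021), with the batch labels withheld. Taking $d=3$ allows all three at once.

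### 2.2 The Offline Benchmark

For a distribution function $F$ on $[0,1]$, let
$$\beta_F(q)=\sup\{F(u):u<qF(u)\},\qquad \sup\emptyset=0 .$$
This function is nondecreasing and left-continuous in $q$. Suppose that the empirical distribution function $\hat F_t$ of the first $t$ p-values converges uniformly to $F$. At each continuity point $q$, the number $\beta_F(q)$ is then the limiting fraction of hypotheses rejected by BH at level $q$.

By comparison, LOND's thresholds are at most $\alpha t\gamma_t$ for a summable sequence $(\gamma_t)$. Their running average tends to zero by Kronecker's lemma. So LOND rejects a vanishing fraction of i.i.d. p-values whenever $F(0)=0$.

## 3 FDR CONTROL WITHOUT CONDITIONAL SUPERUNIFORMITY

### 3.1 The HOLD Procedure

Our procedure, HOLD (Hold One Level while Discoveries last), has parameters $q\in(0,1)$, $\eta\in(0,1/2)$ and $m\in\mathbb N$. The first $m$ hypotheses form a pilot sample. Later hypotheses are grouped into blocks $B_1,B_2,\dots$ of lengths $n_k=\lceil m(1+\eta/2)^k\rceil$, each preceded by a gap of $\ell$ hypotheses. Nothing is rejected in the pilot sample or in the gaps.

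HOLD uses a single level $a\in(0,q]$. The level is either *prespecified*, or *learned* as an arbitrary function of $P_1,\dots,P_m$. A learning rule may also return $a=0$, in which case no testing is done. Set $\Lambda_0=\eta$ and
$$r_k=\lceil n_ka/q\rceil,\qquad \lambda_k=r_k\wedge\eta\Lambda_{k-1},\qquad \Lambda_k=\Lambda_{k-1}+\lambda_k .$$
Call $H_t$ a *candidate* if $P_t\le a$. Starting from $k=1$, proceed as follows.

1. Reject each of the first $r_k$ candidates in $B_k$, independently, with probability $\lambda_k/r_k$.
2. If $B_k$ contains at least $r_k$ candidates, say that it *passes*, and move on to $B_{k+1}$. Otherwise, stop testing.

The quota $r_k$ is the number of candidates needed for the estimated false discovery proportion $n_ka/r_k$ to be at most $q$. This is the estimate that underlies LORD, applied in batches as in Zrnic et al. (2020). The randomization only serves to start gradually, since $\lambda_k=r_k$ for all large $k$.

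### 3.2 Main Result

**Theorem 1.** *(FDR under nonlocal dependence) Under Conditions 1 & 2, HOLD satisfies the following bounds for every $t\in\mathbb N$.*

1. *(Prespecified level)* $\mathrm{FDR}(t)\le\varphi_d(q)+4\eta$.
2. *(Learned level)* $\mathrm{FDR}(t)\le\varphi_{2d}(q)+4\eta$.

For intuition, suppose that there is one factor $W$, which is uniform and constant over time. For a null $t$, the function $w\mapsto\mathbb P(P_t\le a\mid W=w)$ is nonincreasing and has integral at most $a$. It is therefore at most $a/w$. Given $W$, the expected fraction of a quota that is filled by nulls is then at most $1\wedge(q/W)$, and averaging gives $\varphi_1(q)$.

When the factors move, this calculation still applies to any one block. However, the FDP is governed by the blocks just before testing stops, and the sequence offers infinitely many chances to stop right after a misleading stretch. The next theorem shows that these repeated chances add nothing, provided that smaller factor values never cause earlier stopping. In its statement, $S_k$ should be read as the probability of reaching block $k$, given the factors.

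**Theorem 2.** *(Monotone optional stopping) Let $W=(W^1,\dots,W^d)$ consist of independent, totally positive Markov chains. Fix times $t_1<\dots<t_n\le T$ and a number $x>0$. Suppose that*

1. *$1\ge S_1\ge\dots\ge S_n\ge S_{n+1}=0$, where $S_k$ is a nonincreasing function of $(W_s)_{s\le t_k}$; and*
2. *$y_k\in[0,1]$ is a nonincreasing function of $(W_s)_{t_k\le s\le T}$, with $\mathbb E[y_k]\le x$.*

*Then*
$$\sum_{k=1}^n\mathbb E[(S_k-S_{k+1})\,y_k]\le\varphi_d(x).$$

The bound does not depend on $n$, and it is sharp for every $d$ (see Section A).

### 3.3 Power

As the default learned level, we take the BH threshold of the pilot sample,
$$a=\max\{u:u\le(1-\eta)q\,\hat F_m(u)\}.\tag{2}$$

**Theorem 3.** *(Nonvanishing power) Consider any sequence of p-values for which $\hat F_t\to F$ uniformly. For all sufficiently large $m$, HOLD with level (2) satisfies*
$$\liminf_{t\to\infty}\frac{R_t}{t}\ge(1-2\eta)\,\beta_F\big((1-\eta)q\big).$$

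This statement concerns individual sequences. It applies to almost every realization of a stationary process, with $F$ random if the process is not ergodic. For example, with a fixed shared control arm and i.i.d. effect sizes, HOLD matches what BH achieves given that arm. Convergence of $\hat F_t$ is needed only for power, not for Theorem 1.

## 4 THE PRICE OF NONLOCAL DEPENDENCE

Fix $\alpha\in(0,1)$, $d\ge1$ and $\ell\ge0$. Call a procedure *valid* if $\mathrm{FDR}(t)\le\alpha$ for every $t$, under every distribution satisfying Conditions 1 & 2.

Say that $q\in(0,1)$ is *attainable* for a family $\mathcal F$ of distribution functions if, for every $\delta>0$, some valid procedure satisfies
$$\mathbb P_F\Big(\liminf_{t\to\infty}R_t/t\ge(1-\delta)\beta_F(q)\Big)\ge1-\delta\quad\text{for all }F\in\mathcal F.$$
Here $\mathbb P_F$ denotes i.i.d. sampling from $F$. When $\mathcal F$ has one member, the procedure may be tailored to it.

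**Theorem 4.** *(Optimality among all online procedures)*

1. *(One factor, known distribution) Let $d=1$. Then $q$ is attainable for every single $F$ if and only if $\varphi_1(q)\le\alpha$. When $\varphi_1(q)>\alpha$, it is unattainable for the one-sided p-values of $(1-\pi)N(0,1)+\pi N(\mu,1)$, for any fixed $\mu>0$ and all sufficiently small $\pi>0$.*
2. *(One factor, unknown distribution) Let $d=1$. Then $q$ is attainable for every finite family if and only if $\varphi_2(q)\le\alpha$.*
3. *(Several factors) The level $q$ is attainable for every single $F$ if $\varphi_d(q)\le\alpha$, and only if $c_d\varphi_d(q)\le\alpha$, where $c_d>0$ depends only on $d$. It is attainable for every finite family if $\varphi_{2d}(q)\le\alpha$.*
4. *(Total positivity alone) Suppose that $\alpha<1/e$, and replace Condition 2 by the requirement that $(P_1,\dots,P_t)$ is multivariate totally positive of order two (MTP₂) for every $t$. Then every $q$ is unattainable for some $F$.*

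At $\alpha=0.05$, the largest attainable levels in Parts 1 and 2 are about $0.0087$ and $0.0018$. Part 3 shows that, as $\alpha\to0$, each factor costs one power of $\log(1/\alpha)$.

Part 4 separates online from offline testing. MTP₂ implies PRDS, so it costs BH nothing. Online, it admits no constant correction.

The lower bounds use sequences that look exactly i.i.d. up to a random time, after which the signals fade. The last stretch before that time is rich in nulls. A powerful procedure must reject these nulls, and it has no later true discoveries with which to dilute them.

Finally, HOLD's permanent response to a failed block reflects a real obstruction. The failure probability $\delta$ cannot be taken to be zero.

**Proposition 1.** *(No guaranteed recovery) Let $F$ have a strictly positive density, and let $\beta>0$. Every valid procedure has $\mathbb P_F(\liminf_tR_t/t\ge\beta)<1$.*

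One can still restart HOLD at prespecified times, or run it alongside reshaped LOND, by splitting $\alpha$. The FDP of a union of rejection sets is at most the sum of their FDPs.

## 5 CONCLUSION

Online FDR control with lasting power does not require conditional superuniformity or local dependence. Finitely many positive latent factors can be tolerated at a cost that is polylogarithmic in $1/\alpha$, and for one factor we have found this cost exactly.

Our power results are asymptotic. HOLD starts slowly and was designed to attain the optimal constants, so it may lose to LOND on short sequences. We have not studied its finite-sample power. Condition 2 also requires all p-values to respond to a factor in the same direction, which excludes most two-sided tests. For $d\ge2$, the exact constant remains open, as does the exact cost of learning $F$.

---

# SUPPLEMENTARY MATERIALS

## A PROOF OF THEOREM 2

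The case $d=0$ is immediate, so let $d\ge1$. For $w\in(0,1)^d$, define
$$\psi(w)=1\wedge\frac{x}{w_1\cdots w_d}.$$
We use $\psi$ as a potential function. The following lemma controls one step.

**Lemma 1.** *Let $w_1,\dots,w_d,\xi_1,\dots,\xi_d$ be independent, with each $w_j$ uniform on $(0,1)$. Let each $U_j=U_j(w_j,\xi_j)$ also be uniform. Suppose that $0\le\tilde g(w,\xi)\le g(w)\le1$ and $0\le y(w)\le1$, that all three functions are nonincreasing in $w$, and that $\mathbb E[y(w)]\le x$. Then*
$$\mathbb E[(g-\tilde g)y]+\mathbb E[\tilde g\,\psi(U)]\le\mathbb E[g\,\psi(w)].\tag{3}$$

*Proof.* Both sides are linear in $(g,\tilde g)$. Integrating over the pairs $(\mathbf 1(g>\sigma),\mathbf 1(\tilde g>\sigma))$, we may assume that $g$ and $\tilde g$ are indicators. Let $H_j$ be the Hardy average in coordinate $j$,
$$H_jy(w)=\int_0^1y(w_1,\dots,sw_j,\dots,w_d)\,ds .$$
It maps nonincreasing $[0,1]$-valued functions to functions of the same kind.

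Fix $(w_j,\xi_j)$ for all $j\ge2$, and write $\mathbb E_1$ for the average over $(w_1,\xi_1)$. The set of $w_1$ with $g=1$ is an interval with endpoints $0$ and $z$. Put $z'=\mathbb E_1[\tilde g]\le z$.

On $(0,z)$, the function $1-\mathbb E_{\xi_1}[\tilde g]$ is nondecreasing in $w_1$ and has integral $z-z'$, while $y$ is nonincreasing. Chebyshev's integral inequality and the monotonicity of $H_1y$ give
$$\mathbb E_1[(g-\tilde g)y]\le(z-z')\,H_1y(z,w_2,\dots,w_d)\le\int_{z'}^zH_1y\,dw_1 .$$
Next, $U_1$ is uniform, $\psi$ is nonincreasing, and $\tilde g$ indicates an event of probability $z'$. Hence
$$\mathbb E_1[\tilde g\,\psi(U)]\le\int_0^{z'}\psi(w_1,U_2,\dots,U_d)\,dw_1 .$$

So the left side of (3) does not decrease when we replace
$$(\tilde g,\ y,\ U_1)\quad\text{by}\quad(\mathbf 1(w_1<z'),\ H_1y,\ w_1).$$
The new $\tilde g$ is still an indicator bounded by $g$. It is still nonincreasing in $w$, because $z'$ is nonincreasing in $(w_2,\dots,w_d)$. The bound on $\mathbb E[y]$ has not been used, so we may repeat this step in coordinates $2,\dots,d$.

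At the end, $U=w$ and $y$ has been replaced by
$$H_d\cdots H_1y(w)=\frac1{w_1\cdots w_d}\int_{[0,w_1]\times\dots\times[0,w_d]}y\ \le\ \psi(w).$$
The left side of (3) is then at most $\mathbb E[(g-\tilde g)\psi(w)+\tilde g\,\psi(w)]=\mathbb E[g\,\psi(w)]$. ∎

*Proof of Theorem 2.* Each factor is stochastically monotone in both directions of time. For the forward direction, take $A=(-\infty,v]$ and $B=(v,\infty)$ in (1). For the backward direction, integrate (1) over $w\le v<w'$ to get
$$\mathbb P(W^j_t\le v\mid W^j_{t+1}\in A)\ge\mathbb P(W^j_t\le v\mid W^j_{t+1}\in B)$$
whenever $A$ lies to the left of $B$. Refining partitions gives a stochastically nondecreasing version of the backward kernel.

We may also assume that every $W_t^j$ is uniform. To arrange this, replace it by its distributional transform, using independent uniforms to spread out any atoms (Rüschendorf, 2009). The transformed chain is Markov and is stochastically monotone in both directions. The original variable is a nondecreasing function of the transformed one, so the hypotheses on $S_k$ and $y_k$ are preserved.

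Fix $k$, and put $w=W_{t_k}$. Generate each factor backward and forward from time $t_k$ by applying conditional quantile functions to independent uniforms. Then the past of factor $j$ is a nondecreasing function of $(w_j,\zeta_j)$, and its future is a nondecreasing function of $(w_j,\xi_j)$. Here $\zeta_j$ and $\xi_j$ are finite vectors of independent uniforms. Define
$$g(w)=\mathbb E_\zeta[S_k],\qquad \tilde g(w,\xi)=\mathbb E_\zeta[S_{k+1}],\qquad y(w)=\mathbb E_\xi[y_k].$$
All three are nonincreasing, and $\tilde g\le g$.

Harris's (1960) inequality states that bounded nonincreasing functions of independent real variables have nonnegative covariance. It gives $\mathbb E_\xi[\tilde g\,y_k]\ge\mathbb E_\xi[\tilde g]\,y(w)$. Since $y_k$ does not involve $\zeta$,
$$\mathbb E[(S_k-S_{k+1})y_k]\le\mathbb E[(g-\tilde g)y].$$

Apply Lemma 1 with $U=W_{t_{k+1}}$, taking $t_{n+1}=t_n$. We obtain
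$$\mathbb E[(S_k-S_{k+1})y_k]\le\mathbb E[S_k\psi(W_{t_k})]-\mathbb E[S_{k+1}\psi(W_{t_{k+1}})].$$
The right side telescopes to $\mathbb E[S_1\psi(W_{t_1})]\le\varphi_d(x)$. ∎

*Sharpness.* Let $W$ be constant in time and uniform on $\{1,\dots,L\}^d$. List the grid points $z_1,z_2,\dots$ in decreasing lexicographic order. Take $S_k=\mathbf 1(W\in\{z_k,z_{k+1},\dots\})$ and $y_k=\{1\wedge x/\mathbb P(W\le z_k)\}\mathbf 1(W\le z_k)$. The sum in Theorem 2 tends to $\varphi_d(x)$ as $L\to\infty$.

## B PROOF OF THEOREM 1

### B.1 Prespecified Level

Fix $t$, and let $n$ be the number of blocks that begin by stage $t$. We may assume that $n\ge1$. Define passing for every block, whether or not HOLD reaches it. Let $K$ be the smaller of $n$ and the index of the first block that fails. Thus $B_K$ is the last block reached by stage $t$, and $K$ depends only on the p-values. Put
$$Y_k=1\wedge\frac{|\{i\in B_k\cap\mathcal H_0:P_i\le a\}|}{r_k}.$$
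Condition 1 gives $\mathbb E[Y_k]\le n_ka/r_k\le q$. We show that, for any $x>0$,
$$\mathbb E[Y_k]\le x\ \text{ for all }k\quad\Longrightarrow\quad\mathrm{FDR}(t)\le\varphi_d(x)+4\eta.\tag{4}$$

**Step 1: averaging over the randomization.** Condition on all p-values. Call a candidate *eligible* if it arrives by stage $t$ and is among the first $r_k$ candidates of a block $k\le K$. Each block $k<K$ has exactly $r_k$ eligible candidates.

Fix an eligible candidate, and let $X$ count the rejections among the others. Its own rejection probability is at most $\eta\Lambda_K$, and $\lambda_K\le\eta\Lambda_K$. Therefore
$$\mathbb E[X]\ge\Lambda_{K-1}-\Lambda_0-\eta\Lambda_K\ge(1-2\eta)\Lambda_K-\eta .$$
Because $X$ is a sum of independent Bernoulli variables,
$$\mathbb E\Big[\frac1{1+X}\Big]=\int_0^1\mathbb E[s^X]\,ds\le\int_0^1e^{-(1-s)\mathbb E[X]}\,ds\le\frac1{1\vee\mathbb E[X]}\le\frac{1+\eta}{(1-2\eta)\Lambda_K}.$$
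Summing over the eligible nulls gives
$$\frac{1-2\eta}{1+\eta}\,\mathbb E[\mathrm{FDP}(t)\mid P]\le\frac{\sum_{k<K}\lambda_kY_k+\lambda_K}{\Lambda_K}.$$
Now use $\mathrm{FDP}(t)\le1$ and $\lambda_K/\Lambda_K\le\eta$ to obtain
$$\mathrm{FDR}(t)\le\mathbb E\Big[\sum_{k<K}\frac{\lambda_kY_k}{\Lambda_K}\Big]+4\eta.\tag{5}$$

**Step 2: averaging over the noise.** Because of the gaps, the blocks are independent given the factors $W$. Let $y_k=\mathbb E[Y_k\mid W]$. For $k<n$, let $K_k$ be the smaller of $n$ and the index of the first failing block after $k$.

On $\{K>k\}$ we have $K_k=K$, and on $\{K\ge k\}$ we have $K_k\ge K$. Neither $\{K\ge k\}$ nor $K_k$ involves block $k$. Hence
$$\mathbb E\Big[\frac{Y_k\mathbf 1(K>k)}{\Lambda_K}\Big]\le\mathbb E\Big[\frac{Y_k\mathbf 1(K\ge k)}{\Lambda_{K_k}}\Big]=\mathbb E\Big[\frac{y_k\mathbf 1(K\ge k)}{\Lambda_{K_k}}\Big]\le\mathbb E\Big[\frac{y_k\mathbf 1(K\ge k)}{\Lambda_K}\Big].$$
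So the expectation in (5) is at most $\mathbb E[\sum_{k\le K}\lambda_ky_k/\Lambda_K]$.

**Step 3: reducing the average to one term.** We use the device behind reservoir sampling (Vitter, 1985). Independently of everything else, mark each $k\le n$ with probability $\lambda_k/\Lambda_k$. Let $I$ be the last marked index not exceeding $K$. If there is none, put $y_I=0$. For $k\le K$,
$$\mathbb P(I=k\mid K,W)=\frac{\lambda_k}{\Lambda_k}\prod_{j=k+1}^K\frac{\Lambda_{j-1}}{\Lambda_j}=\frac{\lambda_k}{\Lambda_K}.$$
It remains to bound $\mathbb E[y_I]$. Condition on the marked indices $k_1<\dots<k_p$, and set
$$S_i=\mathbb P(K\ge k_i\mid W)=\prod_{j<k_i}\mathbb P(B_j\text{ passes}\mid W),\qquad S_{p+1}=0 .$$
The conditional expectation of $y_I$ is $\sum_i\mathbb E[(S_i-S_{i+1})y_{k_i}]$.

By Condition 2, $S_i$ is a nonincreasing function of the factors before $B_{k_i}$, and $y_{k_i}$ is a nonincreasing function of the factors within $B_{k_i}$. Theorem 2, with $t_i$ the first index of $B_{k_i}$, bounds the sum by $\varphi_d(x)$. This proves (4), and hence Part 1.

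### B.2 Learned Level

Condition on $\mathcal G=\sigma(W_s,E_s:s\le m)$. The level $a$ is then fixed, and the noise in the blocks is independent of $\mathcal G$. The factors continue as independent, totally positive chains started from $W_m$. Thus (4) applies conditionally.

For a null $i>m+\ell$ and any $u$, the function $w\mapsto\mathbb P(P_i\le u\mid W_m=w)$ is nonincreasing. Condition 1 therefore gives
$$\mathbb P(P_i\le u\mid W_m=w)\,\mathbb P(W_m\le w)\le u .$$
Let $G_j$ be the distribution function of $W^j_m$, and let $\Pi=\prod_jG_j(W^j_m)$. It follows that $\mathbb E[Y_k\mid\mathcal G]\le q/\Pi$ for all $k$.

The variables $G_j(W^j_m)$ are independent and superuniform. So
$$\mathrm{FDR}(t)\le\mathbb E[\varphi_d(q/\Pi)]+4\eta\le\varphi_{2d}(q)+4\eta .\qquad∎$$

## C PROOF OF THEOREM 3

Write $q'=(1-\eta)q$. We may assume that $\beta=\beta_F(q')>0$.

If $u<q'F(u)$, then $u\le q'\hat F_m(u)$ for large $m$. In that case $q'\hat F_m(u)$ also belongs to the set in (2). Hence $\liminf_m a\ge q'\beta$.

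Let $\epsilon_m=\sup_{t\ge m}\|\hat F_t-F\|_\infty$, which tends to zero. Let $N_k$ be the last index of $B_k$. We have $N_k\le Cn_k$ for a constant $C=C(\eta,\ell)$, so the empirical distribution function of every block is within $2C\epsilon_m$ of $F$. The fraction of candidates in each block is therefore at least
$$a/q'-(2C+1)\epsilon_m .$$
For large $m$ this is at least $a/q$, and so every block passes.

Next, $r_{k+1}/r_k\to1+\eta/2$. Whenever $\lambda_k<r_k$, we have $\Lambda_k=(1+\eta)\Lambda_{k-1}$, which is a faster rate of growth. So $\lambda_k=r_k$ for arbitrarily large $k$. Once this happens at a large $k$, it persists, because $\eta\Lambda_k\ge(1+\eta)r_k\ge r_{k+1}$.

Consequently $R_{N_k}\ge(a/q)\sum_{j\le k}n_j-O(1)$. Since $N_{k+1}/\sum_{j\le k}n_j\to1+\eta/2$,
$$\liminf_tR_t/t\ge\frac{a}{q(1+\eta/2)}.\tag{6}$$
The theorem follows because $(1-\eta)/(1+\eta/2)>1-2\eta$. ∎

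The same proof gives (6) for large $m$ when $a$ is prespecified and $F(a)>a/q$.

## D PROOFS OF THEOREM 4 AND PROPOSITION 1

### D.1 Attainability

Suppose that $\varphi_{2d}(q)\le\alpha$. Run HOLD with level (2), a parameter $\tilde q$ slightly below $q$, and $\eta$ small enough that $\varphi_{2d}(\tilde q)+4\eta\le\alpha$. Theorem 1 gives validity. Theorem 3, the Glivenko–Cantelli theorem and the left-continuity of $\beta_F$ give the required power on any finite family.

Suppose instead that $\varphi_d(q)\le\alpha$, and that $F$ is given with $\beta_F(q)>0$. Choose $\tilde q$ and $\eta$ in the same way, using $\varphi_d$. Take $u<\tilde qF(u)$ with $F(u)$ close to $\beta_F(\tilde q)$, and prespecify $a\in[u,\tilde qF(u))$ close to the upper endpoint. Then $F(a)>a/\tilde q$, and (6) gives the required power.

### D.2 A Device for Lower Bounds

In each construction, the null labels are random. Conditions 1 & 2 hold with $\ell=0$ for each realization of the labels, so a valid procedure has $\mathbb E[\mathrm{FDP}(T)]\le\alpha$ after averaging over them. We specify the p-values up to a time $T$ and set all later ones to 1.

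**Lemma 2.** *Let $\mathcal G$ be generated by the factors and p-values, and let $A$ be an event determined by the factors. Suppose that $\mathbb P(R_T\ge b\mid A)\ge1-\delta$ for some $b>0$. Suppose also that, on $A$, every $t\le T$ outside a $\mathcal G$-measurable set $\mathcal X$ has $\mathbb P(t\in\mathcal H_0\mid\mathcal G)\ge\nu$. Then*
$$\mathbb E[\mathrm{FDP}(T)\mid A]\ge\nu\Big(1-\delta-\mathbb E\big[|\mathcal X|\bigm|A\big]/b\Big).$$

*Proof.* Given $\mathcal G$ and the procedure's random numbers, the rejection set is fixed. On $A\cap\{R_T\ge b\}$, the conditional mean of the FDP is at least $\nu(1-|\mathcal X|/b)$. Take expectations. ∎

Suppose that $q$ is attainable for a finite family. Then, for any $\delta>0$, there are a valid procedure and an integer $N$ such that
$$\mathbb P_F\big(R_n\ge\beta_F(q)n/2\big)\ge1-\delta\quad\text{for all }n\ge N\text{ and all }F\text{ in the family}.\tag{7}$$
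In Sections D.3 and D.4, we divide time into *epochs*. The $e$-th epoch ends at $N_e=N\tau^e$, for an integer $\tau$ to be chosen, and $T$ is the end of the last epoch.

### D.3 Necessity in Parts 1 and 2

**The test distributions.** Let $F$ be the Gaussian mixture in Part 1. Its density is $f=1-\pi+\pi g$, where $g(u)=\exp\{\mu\Phi^{-1}(1-u)-\mu^2/2\}$ is decreasing and slowly varying at zero.

Let $a\in(0,1)$ be the unique solution of $F(a)=a/q$. As $\pi\to0$, we have $a\to0$. Karamata's theorem gives $\int_0^ag\sim ag(a)$, so $\pi g(a)\to1/q-1$. Hence, for each fixed $\theta\in(0,1]$,
$$f(\theta a)\to1/q,\qquad F(\theta a)/F(a)\to\theta.\tag{8}$$

Fix an integer $L$ and a small $\theta>0$. We use one of two sets of parameters.

- For Part 1, let $J=1$, $u_1=1$, $u_2=0$, $v_1=\theta a$ and $\tau=\lceil1/(\theta F(a))\rceil$.
- For Part 2, let $J=L$, $\tau=\lceil1/\theta\rceil$, $u_j=a(\theta\tau^{-JL})^{j-1}$ and $v_j=u_{j+1}$.

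For $j\le J$, let $F_j$ be the law obtained from $F$ by replacing every value above $u_j$ with 1. Then $\beta_j:=\beta_{F_j}(q)=F(u_j\wedge a)$. Assume that $q$ is attainable for $\{F_1,\dots,F_J\}$, and take a procedure satisfying (7) with $\delta=\theta$.

**The factor.** Index $JL$ epochs by pairs $(j,i)$, with $j\le J$ and $i\le L$, in lexicographic order. Start $W$ uniformly on $\{1,\dots,J\}$. At the end of epoch $(j,i)$, state $j$ moves to $j+1$ with probability $1/(L-i+1)$. There are no other moves.

The rows of each kernel have ordered supports, so (1) holds. During epoch $(j,i)$ we have $W_t\ge j$, and
$$\mathbb P(W_t=j)=s_{ji}:=\frac jJ\cdot\frac{L-i+1}{L}.$$

**The p-values.** Draw $X_t$ i.i.d. from $F$, independently of $W$. Set $P_t=X_t$ if $X_t\le u_{W_t}$. Otherwise set $P_t=1$, and call $t$ *censored*. This is nondecreasing in $W_t$.

In epoch $(j,i)$, label $t$ as null with probability
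$$\mathbf 1(X_t>u_{j+1})\Big(1\wedge\frac{1-\pi}{s_{ji}f(X_t)}\Big),$$
independently over $t$. Given the labels, the $X_t$ remain independent, so Condition 2 holds.

On the event that $t$ is null, $X_t$ has a sub-density supported on $(u_{j+1},1)$ and lying between $1-\pi$ and $(1-\pi)/s_{ji}$. Therefore
$$\mathbb P(X_t\le u\mid t\text{ null})\le\frac{(u-u_{j+1})_+}{s_{ji}(1-u_{j+1})}\le\frac u{s_{ji}}.$$
A null p-value is below 1 only if $W_t=j$, which has probability $s_{ji}$. So Condition 1 holds.

**The error.** Let $A_{ji}$ be the event that $W$ starts in state $j$ and leaves it at the end of epoch $e=(j,i)$. These events are disjoint, and each has probability $1/(JL)$. Given $A_{ji}$, the first $N_e$ p-values are i.i.d. from $F_j$. By (7), Lemma 2 applies with $b=\beta_jN_e/2$.

Let $\mathcal X$ consist of the uncensored indices outside epoch $e$, together with the indices inside it that have $P_t\le v_j$. Its conditional mean size is at most
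$$N_e/\tau+F(\theta a)N_e\quad\text{(Part 1)},\qquad F(u_j)N_e/\tau+F(u_{j+1})\tau^{JL}N_e\quad\text{(Part 2)}.$$
By (8), both are at most $(2\theta+o(1))\beta_jN_e$ as $\pi\to0$.

A censored index is null with conditional probability at least $(1-\pi)(1-a)$. Any other index outside $\mathcal X$ is null with conditional probability at least $1\wedge\{(1-\pi)/(s_{ji}f(v_j))\}$. By (8), we may take $\nu=(1\wedge q/s_{ji})-o(1)$. Summing over the events $A_{ji}$ gives
$$\alpha\ge(1-5\theta)\,\frac1{JL}\sum_{j,i}\Big(1\wedge\frac q{s_{ji}}\Big)-o(1).$$

As $L\to\infty$, the average tends to $\varphi_1(q)$ in Part 1 and to $\varphi_2(q)$ in Part 2. If that limit exceeds $\alpha$, choose $L$ large and $\theta$ small. We then have a contradiction for all sufficiently small $\pi$. ∎

### D.4 Necessity in Parts 3 and 4

Fix $\theta\in(0,1)$, integers $r\ge0$ and $L\ge1$, and $q'<q$. Call the vectors $c\in\{0,1,\dots\}^d$ with $\sum_jc_j=r$ *classes*. There are $M=\binom{r+d-1}{d-1}$ classes, and no two are comparable. List them so that $c_1$ is nonincreasing.

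Take $\epsilon<1/M$, and let $F$ put mass $\epsilon$ at $a=q'\epsilon$ and the remaining mass at 1. Then $\beta_F(q)=\epsilon$. Assume that $q$ is attainable for $F$, and take a procedure satisfying (7).

**The factors.** Each class $c$, in order, receives $L$ epochs $(c,1),\dots,(c,L)$. Let $Z_1,\dots,Z_d$ be independent nonnegative integers with $\mathbb P(Z_j\ge k)=\theta^k$. Let the variables $V_c$ be independent and uniform on $\{1,\dots,L\}$. During the epochs of class $c$, put
$$W^1_t=-\Big(Z_1\wedge c_1+\frac{V_c}{L+1}\Big),\qquad W^j_t=-Z_j\quad(j\ge2).$$
These are independent Markov chains. Any two rows of a kernel are identical or have ordered supports, so (1) holds.

In epoch $(c,i)$, define the *active* classes as follows.

- Classes listed before $c$ are inactive.
- Class $c$ is active if $Z\ge c$ and $V_c\ge i$. This has probability $s_i=\theta^r(L-i+1)/L$.
- A later class $c'$ is active if $Z\ge c'$.

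Each activity indicator is a nonincreasing function of $W_t$.

**The p-values.** Independently assign each hypothesis to each class with probability $\epsilon$, and leave it blank with probability $1-M\epsilon$. Set $P_t=a$ if its class is active, and $P_t=1$ otherwise.

Blank hypotheses are null. In epoch $(c,i)$, a hypothesis of class $c$ is null with probability $\nu_i=1\wedge\{(1-M\epsilon)q'/s_i\}$. All other hypotheses are non-null. Condition 2 holds, and so does Condition 1, since
$$\mathbb P(P_t=a\mid t\text{ null})\le\frac{s_i\epsilon\nu_i}{1-M\epsilon}\le a .$$

**The error.** The events $\{Z=c,\ V_c=i\}$ are disjoint, and each has probability $(1-\theta)^d\theta^r/L$. On such an event, $c$ is the only active class until the end of epoch $e=(c,i)$, and no class is active afterward. So the p-values are i.i.d. from $F$ up to $N_e$, and equal 1 after that.

Apply Lemma 2 with $b=\epsilon N_e/2$ and $\nu=\nu_i\wedge(1-M\epsilon)$. Take $\mathcal X$ to be the indices before epoch $e$ with $P_t=a$, so that its mean size is at most $\epsilon N_e/\tau$.

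Suppose that $q$ is attainable for every $F$. Letting $\tau\to\infty$, $\delta\to0$, $\epsilon\to0$ and $q'\to q$ yields
$$\alpha\ge\binom{r+d-1}{d-1}(1-\theta)^d\theta^r\cdot\frac1L\sum_{i=1}^L\Big(1\wedge\frac q{s_i}\Big).\tag{9}$$

**Part 3.** As $L\to\infty$, the average in (9) tends to $\varphi_1(q\theta^{-r})$. Put $z=\log(1/q)$, $\theta=1/e$ and $r=\lfloor z/2\rfloor$. Then
$$\theta^r\varphi_1(q\theta^{-r})=q(1+z-r),\qquad\binom{r+d-1}{d-1}\ge\frac{(r+1)^{d-1}}{(d-1)!}.$$
Both $1+z-r$ and $r+1$ are at least $(1+z)/3$. Also, $\varphi_d(q)\le q(1+z)^d$. Hence $\alpha\ge c_d\varphi_d(q)$, with
$$c_d=\frac{(1-1/e)^d}{3^d\,(d-1)!}.$$

**Part 4.** Take $r=L=1$ and $\theta=1/d$, with $d\ge2$. Condition on the null labels and on the classes of the non-null hypotheses. Condition 1 still holds.

Each $P_t\in\{a,1\}$ now depends only on its own independent noise and on at most one of the independent indicators $\mathbf 1(Z_j=0)$. It equals 1 whenever that indicator equals 1. The joint mass function of the indicators and p-values is thus a product of univariate factors and bivariate totally positive factors.

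Products and marginals of MTP₂ functions are MTP₂ (Karlin and Rinott, 1980), so the p-values are MTP₂. Therefore (9) applies to procedures that are valid under MTP₂, and it reads
$$\alpha\ge(1-1/d)^d\,(1\wedge qd).$$
The right side tends to $1/e$ as $d\to\infty$. ∎

### D.5 Proof of Proposition 1

Suppose that the probability equals 1. Fix small $\delta>0$ and $v\in(0,1/2)$. Take $n$ epochs, each independently *on* with probability $v$. The indicator of being off is a totally positive chain.

Draw independent variables $X_t\sim F$ and $X_t'\sim\mathrm{Unif}[1/2,1]$. Let $P_t=X_t$ in epochs that are on, and $P_t=X_t\vee X_t'$ in the others. Label $t$ as null when $X_t>v$. Condition 2 holds. To check Condition 1 for a null $t$, note that

- $\mathbb P(P_t\le u)=0$ for $u\le v$;
- $\mathbb P(P_t\le u)\le v$ for $v<u<1/2$; and
- $\mathbb P(P_t>u)\ge2(1-v)(1-u)\ge1-u$ for $u\ge1/2$.

Given any on/off pattern, the law of a finite history is absolutely continuous with respect to i.i.d. sampling from $F$. If that history is followed by i.i.d. draws from $F$ forever, then $\liminf_tR_t/t\ge\beta$ almost surely. We can therefore choose the epoch endpoints recursively so that $N_{e-1}\le\delta\beta N_e$, and so that $R_{N_e}\ge\beta N_e/2$ with probability at least $1-\delta$ under every pattern in which epoch $e$ is on.

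Apply Lemma 2 to a pattern whose last on-epoch is $e$. Let $\mathcal X$ contain all indices before that epoch, and the indices within it that have $P_t\le v$. The other indices in the epoch are null. Each later index is null with conditional probability at least $1-F(v)/F(1/2)$. Summing over patterns gives
$$\alpha\ge\big(1-(1-v)^n\big)\Big(1-\frac{F(v)}{F(1/2)}\Big)\Big(1-3\delta-\frac{2F(v)}\beta\Big).$$
Let $n\to\infty$, and then let $v,\delta\to0$. This gives $\alpha\ge1$, a contradiction. ∎
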